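\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\B}{\mathsf B}
\newcommand{\K}{\mathsf K}
\newcommand{\rH}{\widetilde H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title[The Lescure--Meyniel conjecture for topological bounds]{The Lescure--Meyniel Conjecture for Topological Lower Bounds on the Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lescure and Meyniel conjectured that chromatic number $t$ forces a strong immersion of $K_t$. We prove the topological relaxation of this conjecture: every graph $G$ contains a strong immersion of the complete graph on $\ind \B(G)+2$ vertices, where $\B(G)$ is the box complex. In particular, the conjecture holds whenever Lov\'asz's topological bound is tight. Previously, only cliques of about half this order were guaranteed. We derive the result from a stronger one: if the neighbourhood complex of $G$ has nonzero reduced homology in dimension $d$, then $G$ contains a strong immersion of $K_{d+2}$.
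\end{abstract}

\maketitle

\section{Introduction}

An \emph{immersion} of $K_t$ in a graph $G$ is a set of $t$ vertices, called \emph{corners}, together with pairwise edge-disjoint paths, one joining each pair of corners. It is \emph{strong} if no corner is an inner vertex of one of these paths. The central problem relating immersions to colouring is the following counterpart of Hadwiger's conjecture.

\begin{conjecture}[Lescure, Meyniel \cite{LM}]\label{conj:LM}
If $\chi(G)\geq t$, then $G$ contains a strong immersion of $K_t$.
\end{conjecture}

Abu-Khzam and Langston~\cite{AKL} posed the version without the word ``strong'', which is known for $t\leq 7$ \cite{LM,DKMO}. Although a counterexample to Hadwiger's conjecture was recently given in~\cite{OpenAI}, both immersion conjectures are still open. Dvo\v r\'ak and Yepremyan~\cite{DY} showed that minimum degree $11t+7$ forces a strong immersion of $K_t$, and Gauthier, Le and Wollan~\cite{GLW} showed that chromatic number $3.54t+4$ forces an immersion of $K_t$. Deng and Wu~\cite{DW} proved Conjecture~\ref{conj:LM} for graphs of independence number at most two.

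One way to test a conjecture of this kind is to replace $\chi(G)$ by one of its topological lower bounds. These originate in Lov\'asz's proof of Kneser's conjecture~\cite{Lovasz}, which uses the \emph{neighbourhood complex} $\mathcal N(G)$, whose faces are the vertex sets having a common neighbour. The \emph{box complex} $\B(G)$ is a complex with a free $\Z_2$-action that is homotopy equivalent to $\mathcal N(G)$. Its \emph{index} $\ind\B(G)$ is the least $n$ for which there is a $\Z_2$-equivariant map from $\B(G)$ to the sphere $S^n$ with the antipodal action. One has
\begin{equation}\label{eq:bound}
    \chi(G)\geq \ind\B(G)+2 .
\end{equation}
This is the strongest bound in the hierarchy of Matou\v sek and Ziegler~\cite{MZ}. It is at least as good as Lov\'asz's connectivity bound and the bounds of B\'ar\'any, Sarkaria and Dol'nikov--K\v r\'i\v z.

Topological relaxations of Hadwiger-type conjectures were introduced by Simonyi and Tardos~\cite{ST} and by Simonyi and Zsb\'an~\cite{SZ}. The general results obtained so far lose a factor of two. If $\ind\B(G)+2\geq t$, then $G$ contains $K_{\lfloor t/2\rfloor,\lceil t/2\rceil}$ by a theorem of Csorba, Lange, Schurr and Wassmer~\cite{CLSW}, and this subgraph provides a clique minor and a clique immersion of order about $t/2$. Steiner~\cite{Steiner} found an odd $K_{\lfloor t/2\rfloor+1}$ minor, and he obtained a $K_t$ minor when the Dol'nikov--K\v r\'i\v z bound is at least $t$. The question for immersions was taken up by Echeverr\'ia, Jim\'enez, Mishra, Pastine, Quiroz and Y\'epez~\cite{EJMPQY}. They proved that if a topological bound equals $\chi(G)$, then $G$ contains a strong immersion of $K_{\lfloor\chi(G)/2\rfloor+1}$ in which all paths have odd length. Order $\chi(G)$ has been reached by explicit constructions for Kneser graphs and generalised Mycielski graphs~\cite{EJMPQY}, and for Schrijver graphs that are large in terms of their chromatic number~\cite{SZ}.

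We remove the factor of two, and so settle the relaxation of Conjecture~\ref{conj:LM} given by~\eqref{eq:bound}.

\begin{theorem}\label{thm:index}
If $\ind\B(G)+2\geq t$, then $G$ contains a strong immersion of $K_t$. In particular, Conjecture~\ref{conj:LM} holds for every graph that attains equality in~\eqref{eq:bound}.
\end{theorem}

The $\Z_2$-action serves only to produce a nonzero homology class, and a single such class is enough.

\begin{theorem}\label{thm:homology}
Let $\F$ be a field and let $d\geq 0$. If $\rH_d(\mathcal N(G);\F)\neq 0$, then $G$ contains a strong immersion of $K_{d+2}$.
\end{theorem}

For example, the Schrijver graph $SG(n,k)$ has chromatic number $n-2k+2$, and its neighbourhood complex is homotopy equivalent to $S^{n-2k}$ \cite{BdL}. Hence all Schrijver graphs satisfy Conjecture~\ref{conj:LM}. Complete graphs show that both theorems are best possible. Unlike~\cite{EJMPQY}, we do not control the parities of the paths, and our hypothesis does not cover the two combinatorial refinements of~\eqref{eq:bound} given by the cross-index and the zig-zag number (see~\cite{DM}).

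\medskip
\noindent\textbf{Notation.}
Graphs are finite and simple. We write $N(v)$ for the neighbourhood of $v$ and put $N[v]=N(v)\cup\{v\}$. A set $A$ is \emph{complete} to a set $C$ if every vertex of $A$ is adjacent to every vertex of $C$. For disjoint sets $X$ and $W$, the bipartite graph formed by the edges of $G$ between them is $G[X,W]$. We abbreviate $X\setminus\{x\}$ to $X-x$. Every simplicial complex contains the empty face. Unless stated otherwise, homology has coefficients in a fixed field $\F$, and $\rH_{-1}(\{\emptyset\})=\F$. We use the Mayer--Vietoris sequence, the exact sequence of a pair and the K\"unneth formula freely.

\section{From homology to immersed crown graphs}\label{sec:crown}

The \emph{crown graph} of order $m$ is $K_{m,m}$ minus a perfect matching. The aim of this section is to show that homology carried by a bipartite subgraph yields an immersion of a crown graph.

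\begin{definition}
Take two copies $v^+,v^-$ of each vertex $v$ of $G$. For $X,W\subseteq V(G)$, not necessarily disjoint, let
\[
    \B(X,W)=\B_G(X,W)=\{A^+\cup C^- : A\subseteq X,\ C\subseteq W,\ A\text{ is complete to }C\},
\]
where $A$ and $C$ may be empty. For $m\geq 0$, we call $(X,W)$ an \emph{$m$-pair} of $G$ if $\rH_{m-1}(\B(X,W))\neq 0$. An $m$-pair $(X,W)$ is \emph{minimal} if there is no other $m$-pair $(X',W')$ with $X'\subseteq X$ and $W'\subseteq W$.

If $W\neq\emptyset$, let $\K(X,W)$ be the complex of all subsets of $X$ that have a common neighbour in $W$.
\end{definition}

If $(X,W)$ is an $m$-pair, then so is $(W,X)$. If moreover $m\geq 1$, then $X$ and $W$ are nonempty, since otherwise $\B(X,W)$ is a simplex or $\{\emptyset\}$. Note that $\mathcal N(G)=\K(V(G),V(G))$.

The first lemma is the homological form of a known fact about independence complexes of bipartite graphs \cite[Proposition~6.2]{NR}. We include the short proof.

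\begin{lemma}\label{lem:suspension}
If $X$ and $W$ are nonempty, then $\rH_{i+1}(\B(X,W))\cong\rH_i(\K(X,W))$ for all $i$.
\end{lemma}

\begin{proof}
For $w\in W$, let $\mathsf L_w$ consist of the faces $A^+\cup C^-$ of $\B(X,W)$ with $A\subseteq N(w)$. For every nonempty $W'\subseteq W$, the complex $\bigcap_{w\in W'}\mathsf L_w$ is a cone, with apex $w^-$ for any $w\in W'$. By the nerve theorem, $\mathsf L=\bigcup_{w\in W}\mathsf L_w$ is contractible. Now $\B(X,W)$ is the union of $\mathsf L$ and the simplex on $X^+$, and these two meet in a copy of $\K(X,W)$. The Mayer--Vietoris sequence gives the claim.
\end{proof}

\begin{lemma}\label{lem:link}
Let $(X,W)$ be a minimal $m$-pair with $m\geq 1$. Then $(X-x,\,W\cap N(x))$ is an $(m-1)$-pair for every $x\in X$, and $(X\cap N(w),\,W-w)$ is an $(m-1)$-pair for every $w\in W$.
\end{lemma}

\begin{proof}
The complex $\B(X,W)$ is the union of $\B(X-x,W)$ and the star of $x^+$. The star is a cone, and the intersection is the link $\B(X-x,W\cap N(x))$. Hence
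\[
    \rH_{m-1}\bigl(\B(X-x,W)\bigr)\longrightarrow\rH_{m-1}\bigl(\B(X,W)\bigr)\longrightarrow\rH_{m-2}\bigl(\B(X-x,W\cap N(x))\bigr)
\]
is exact. The first group vanishes by minimality and the second does not, so the third is nonzero. The statement for $w$ is symmetric.
\end{proof}

Passing to the link of $x$ discards the vertices of $W$ that are not adjacent to $x$. The next lemma shows that these vertices dominate $X-x$ and are well connected to one another through $X$.

\begin{lemma}\label{lem:hub}
Let $(X,W)$ be a minimal $m$-pair with $m\geq 2$, let $x\in X$, and put $I=W\setminus N(x)$. Then
\begin{enumerate}
    \item every vertex of $X-x$ has a neighbour in $I$;
    \item for every partition of $I$ into nonempty sets $I_1,I_2$, there are $w_1\in I_1$ and $w_2\in I_2$ with at least $m-2$ common neighbours in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y\in X-x$ has no neighbour in $I$, then $W\cap N(y)\subseteq N(x)$. Thus $\B(X-y,W\cap N(y))$ is a cone with apex $x^+$, contrary to Lemma~\ref{lem:link}. This proves~(1).

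Suppose that (2) fails for $I_1,I_2$; then $m\geq 3$. Put $I_0=W\cap N(x)$, which is nonempty by Lemma~\ref{lem:link}, and let $\K_j=\K(X,I_j)$ for $j=0,1,2$. Then $\K(X,W)$ is the union of $\K_0\cup\K_1$ and $\K_0\cup\K_2$. By minimality and Lemma~\ref{lem:suspension}, the group $\rH_{m-2}$ vanishes for both of these complexes. Their intersection is $\K_0\cup(\K_1\cap\K_2)$. Here $\K_0$ is a cone with apex $x$, and every face of $\K_1\cap\K_2$ has at most $m-3$ vertices by assumption. So every $(m-3)$-dimensional cycle of the intersection lies in the cone $\K_0$, and
\[
    \rH_{m-3}\bigl(\K_0\cup(\K_1\cap\K_2)\bigr)=0 .
\]
The Mayer--Vietoris sequence now gives $\rH_{m-2}(\K(X,W))=0$. By Lemma~\ref{lem:suspension}, this contradicts the fact that $(X,W)$ is an $m$-pair.
\end{proof}

We shall need $m-1$ paths from a single vertex of $I$, one more than the number in Lemma~\ref{lem:hub}(2). The extra path is gained by choosing this vertex suitably.

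\begin{lemma}\label{lem:fan}
Let $X,I\subseteq V(G)$ be disjoint, and let $T\subseteq X$ be a set of $k\geq 1$ vertices, each with a neighbour in $I$. Suppose that for every partition of $I$ into nonempty sets $I_1,I_2$ there are $w_1\in I_1$ and $w_2\in I_2$ with at least $k-1$ common neighbours in $X$. Then there are a vertex $r\in I$ and $k$ edge-disjoint paths in $G[X,I]$, one from $r$ to each vertex of $T$, none of which has an inner vertex in $T$.
\end{lemma}

\begin{proof}
For $S\subseteq I$, let $\partial S$ be the set of those $y\in X$ that have a neighbour in $S$ and, in addition, lie in $T$ or have a neighbour in $I\setminus S$. Call a nonempty set $S\subseteq I$ \emph{narrow} if $|\partial S|\leq k-1$.

We first show that some vertex of $I$ lies in no narrow set. Suppose otherwise, and let $S$ be a maximal narrow set. Since $\partial I=T$, we have $S\neq I$. Choose $w\in S$ and $w'\in I\setminus S$ with at least $k-1$ common neighbours in $X$. These neighbours all lie in $\partial S$, so they exhaust it, and $\partial S\subseteq N(w')$. Let $S'$ be a narrow set containing $w'$, and let $y\in\partial(S\cup S')$. If $y$ has a neighbour in $S$, then $y\in\partial S$, and so $y$ is adjacent to $w'$. Hence $y$ has a neighbour in $S'$ in any case, which gives $y\in\partial S'$. Thus $\partial(S\cup S')\subseteq\partial S'$, and $S\cup S'$ is narrow. This contradicts the maximality of $S$.

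Let $r\in I$ lie in no narrow set. Suppose that $C\subseteq X$ meets every $r$--$T$ path of $G[X,I]$, and let $S$ be the set of vertices of $I$ reachable from $r$ in $G[X,I]-C$. Then $\partial S\subseteq C$, so $|C|\geq k$. Apply the integral max-flow min-cut theorem, with capacity one on the vertices of $X$ and no other capacities. It gives $k$ paths from $r$ to $T$, no two of which share a vertex of $X$. Every edge has an end in $X$, so these paths are edge-disjoint. Each vertex of $T$ is the last vertex of one of them, and therefore lies on no other.
\end{proof}

We can now prove the main lemma of this section.

\begin{lemma}\label{lem:crown}
Let $(X,W)$ be an $m$-pair with $m\geq 1$ and $X\cap W=\emptyset$. Then there are distinct vertices $x_1,\dots,x_m\in X$, distinct vertices $r_1,\dots,r_m\in W$, and pairwise edge-disjoint paths $P_{i,j}$ in $G[X,W]$, one for each ordered pair $i\neq j$, such that $P_{i,j}$ joins $r_i$ to $x_j$ and has no inner vertex in $\{x_1,\dots,x_m\}$.
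\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ it suffices that $X$ and $W$ are nonempty. Let $m\geq 2$. We may assume that $(X,W)$ is minimal. Choose any $x_m\in X$ and put $I=W\setminus N(x_m)$.

By Lemma~\ref{lem:link}, the induction hypothesis applies to $(X-x_m,W\cap N(x_m))$. It provides the vertices $x_i,r_i$ and the paths $P_{i,j}$ for $i,j<m$. For $i<m$, let $P_{i,m}$ be the edge $r_ix_m$. By Lemma~\ref{lem:hub}, we may apply Lemma~\ref{lem:fan} with $T=\{x_1,\dots,x_{m-1}\}$. This provides $r_m\in I$ and the paths $P_{m,j}$ in $G[X,I]$.

The three families of paths are edge-disjoint from one another. Indeed, every edge of the third has an end in $I$, every edge of the second joins $x_m$ to $W\setminus I$, and the first avoids both $I$ and $x_m$. Finally, the third family also avoids $x_m$, because $x_m$ has no neighbour in $I$.
\end{proof}

\section{Clique immersions and proofs of the main theorems}\label{sec:main}

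To pass from a crown graph to a clique we use an edge-colouring of $K_m$, routing each colour class through one of the vertices $r_i$. This is the usual way of immersing a clique in a complete bipartite graph (see~\cite{DDFMMS}). For even $m$, the odd degrees of the crown graph obstruct it, and we need additional paths between the vertices $r_i$.

\begin{lemma}\label{lem:routing}
Let $(X,W)$ be an $m$-pair with $m\geq 1$. Suppose that $W\subseteq U\subseteq V(G)\setminus X$ and that $G[U]$ is connected. Then $G[X\cup U]$ contains a strong immersion of $K_m$ with all corners in $X$.
\end{lemma}

\begin{proof}
Take $x_i$, $r_i$ and $P_{i,j}$ from Lemma~\ref{lem:crown}, and read the indices in $\Z_m$. The corners will be the vertices $x_i$. It suffices to assign to each pair $\{j,l\}$ of distinct indices a connected subgraph that contains $x_j$, $x_l$ and no other corner, so that different pairs receive edge-disjoint subgraphs. Note that the pairs with a given sum $j+l$ are pairwise disjoint.

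Suppose that $m$ is odd. For each pair $\{j,l\}$ there is a unique $i$ with $2i=j+l$, and $i\notin\{j,l\}$. Assign $P_{i,j}\cup P_{i,l}$ to this pair. No path is assigned twice.

Now let $m=2h$. Split the vertices $r_i$ into $h$ pairs and join each pair by a path in $G[U]$, choosing the pairs and paths to minimise the total length. These paths are edge-disjoint: if two of them shared an edge, we could delete it from both and exchange partners to reduce the total length. Permute the indices of the $x_i$ and $r_i$ simultaneously so that the paths are $R_0,\dots,R_{h-1}$, with $R_i$ joining $r_i$ to $r_{i+h}$. They contain no corner and no edge of $G[X,W]$. For $0\leq i<h$, define
\[
    P_{i+h,\,i+h}=R_i\cup P_{i,\,i+h}.
\]
This is a connected graph that contains $r_{i+h}$, and its only corner is $x_{i+h}$.

For each pair $\{j,l\}$, the sum $j+l$ equals $2i$ or $2i+1$ in $\Z_m$ for a unique $i\in\{0,\dots,h-1\}$.
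\begin{itemize}
    \item If $j+l=2i$, assign $P_{i,j}\cup P_{i,l}$. Since $j\neq l$, neither $j$ nor $l$ lies in $\{i,i+h\}$. So both paths exist, and neither is $P_{i,i+h}$.
    \item If $j+l=2i+1$, assign $P_{i+h,j}\cup P_{i+h,l}$.
\end{itemize}
Each $R_i$ and each path from Lemma~\ref{lem:crown} is used at most once, as required.
\end{proof}

The connected set $U$ will come from the next lemma. The extremal choice in its proof is familiar from proofs of Dirac's theorem on simplicial vertices (compare~\cite{BB}).

\begin{lemma}\label{lem:vertex}
Let $t\geq 1$. Suppose that $G$ has a $t$-pair and that no proper subgraph of $G$ has one. Then either $G=K_t$, or there is a vertex $v$ such that $D=V(G)\setminus N[v]$ is nonempty, $G[D]$ is connected, and every neighbour of $v$ has a neighbour in $D$.
\end{lemma}

\begin{proof}
Let $(X,W)$ be a minimal $t$-pair, and write $\B=\B_G(X,W)$. The minimality of $G$ gives $X\cup W=V(G)$.

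Suppose first that $G$ is complete. A vertex lying in only one of $X$ and $W$ would make $\B$ a cone, so $X=W=V(G)$. Then $\B$ is the boundary of a cross-polytope, a sphere of dimension $|V(G)|-1$. Hence $G=K_t$.

Now suppose that $G$ is not complete. Choose a vertex $v$ and a component of $G-N[v]$, with vertex set $D$, so that $|D|$ is as large as possible. Let $S$ be the set of vertices outside $D$ with a neighbour in $D$, and put $M=V(G)\setminus(D\cup S)$. Then $v\in M$, and there is no edge between $M$ and $D$. Moreover, $M$ is complete to $S$. Indeed, if $u\in M$ and $s\in S$ were non-adjacent, then $D\cup\{s\}$ would be a larger connected set in $G-N[u]$. If $M=\{v\}$, then $N(v)=S$ and we are done. We assume that $|M|\geq 2$ and derive a contradiction.

\medskip
\noindent\textit{Case 1: $M$ is independent.}
Take distinct $u,u'\in M$, so that $N(u)=N(u')=S$. If both lie in $X$, then $\B(X-u,W\cap N(u))$ is a cone with apex $(u')^+$, contrary to Lemma~\ref{lem:link}. Similarly, they do not both lie in $W$. We may therefore assume that $u\in X\setminus W$ and $u'\in W\setminus X$. Replacing $u'$ by $u$ in $W$ does not change the isomorphism type of $\B$. This gives a $t$-pair of $G-u'$, a contradiction.

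\medskip
\noindent\textit{Case 2: $G[M]$ has an edge.}
Let $G'$ arise from $G$ by deleting the edges of $G[M]$, and let $\B'=\B_{G'}(X,W)\subseteq\B$. By minimality, $\rH_{t-1}(\B')=0$, and therefore $H_{t-1}(\B,\B')\neq 0$. Put
\[
    \B_M=\B_G(X\cap M,W\cap M),\qquad \B_M'=\B_M\cap\B',\qquad \B_S=\B_G(X\cap S,W\cap S).
\]
A face $A^+\cup C^-$ of $\B$ lies outside $\B'$ exactly when both $A$ and $C$ meet $M$, and in that case $A\cup C\subseteq M\cup S$. As $M$ is complete to $S$, the faces in $\B\setminus\B'$ are precisely the unions of a face in $\B_M\setminus\B_M'$ with a face of $\B_S$. So the relative chain complex of $(\B,\B')$ is, up to a shift by one, the tensor product of that of $(\B_M,\B_M')$ with the augmented chain complex of $\B_S$. By the K\"unneth formula, there are $a,b\geq 0$ with $a+b=t$ and
\[
    H_{a-1}(\B_M,\B_M')\neq 0,\qquad \rH_{b-1}(\B_S)\neq 0 .
\]
Every face in $\B_M\setminus\B_M'$ has at least two vertices, so $a\geq 2$.

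We claim that $G[M]$ has an $a$-pair $(X_1,W_1)$. The complex $\B_M'$ is a disjoint union of two simplices. If $a\geq 3$, then $\rH_{a-2}(\B_M')=0$, and the exact sequence of the pair gives $\rH_{a-1}(\B_M)\neq 0$. If $a=2$, let both $X_1$ and $W_1$ consist of the two ends of an edge of $G[M]$; then $\B(X_1,W_1)$ is a $4$-cycle. This proves the claim.

The complex $\B\bigl(X_1\cup(X\cap S),\,W_1\cup(W\cap S)\bigr)$ is the join of $\B(X_1,W_1)$ and $\B_S$. By the K\"unneth formula, it has nonzero reduced homology in dimension $a+b-1=t-1$. Thus $G-D$ has a $t$-pair, a contradiction.
\end{proof}

In the proof of Theorem~\ref{thm:homology}, vertices lying on both sides of a pair are moved into a clique until the two sides are disjoint. The result is a clique joined to one side of an immersed crown graph. This should be compared with~\cite{Steiner}, where the Dol'nikov--K\v r\'i\v z bound is shown to give the join of a clique and a crown graph as a subgraph.

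\begin{proof}[Proof of Theorem~\ref{thm:homology}]
Put $t=d+2$. By Lemma~\ref{lem:suspension}, $(V(G),V(G))$ is a $t$-pair. We show that every graph with a $t$-pair contains a strong immersion of $K_t$. We may assume that no proper subgraph of $G$ has a $t$-pair and that $G\neq K_t$. Let $v$ and $D$ be as in Lemma~\ref{lem:vertex}.

\medskip
\noindent\textit{Separating the two sides.}
Call a clique $Q$ with $v\in Q$ and $|Q|\leq t$ \emph{admissible} if there is a $(t-|Q|)$-pair $(X,W)$ such that $X$ is complete to $Q$ and $W\cap Q=\emptyset$. A minimal $t$-pair $(X_0,W_0)$ satisfies $X_0\cup W_0=V(G)$, and by symmetry we may assume that $v\in W_0$. By Lemma~\ref{lem:link}, the pair $(X_0\cap N(v),W_0-v)$ shows that $\{v\}$ is admissible.

Let $Q$ be a largest admissible clique, and put $m=t-|Q|$. If $m=0$ we are done, so let $m\geq 1$. Choose an $m$-pair $(X,W)$ as in the definition. Both conditions on it pass to subsets, so we may take it to be minimal. If there were a vertex $u\in X\cap W$, then $Q\cup\{u\}$ would be a larger clique, and it would be admissible by Lemma~\ref{lem:link}, using the pair $(X\cap N(u),W-u)$. Hence $X\cap W=\emptyset$.

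\medskip
\noindent\textit{Building the immersion.}
Put $U=W\cup D$. Since $X\cup Q\subseteq N[v]$, the set $U$ is disjoint from $X\cup Q$. Since $v\notin W$, every vertex of $W\setminus D$ is a neighbour of $v$, and so has a neighbour in $D$. Thus $G[U]$ is connected. By Lemma~\ref{lem:routing}, the graph $G[X\cup U]$ contains a strong immersion of $K_m$ with corners in $X$. Its paths avoid $Q$. As $Q$ is a clique complete to $X$, we may add the vertices of $Q$ as corners and join them to all other corners by single edges. This gives a strong immersion of $K_t$.
\end{proof}

\begin{remark}
Let $t\geq 3$. The neighbourhood complex of the crown graph of order $t$ consists of two spheres of dimension $t-2$. This graph is bipartite, so the paths in Theorem~\ref{thm:homology} cannot all be required to have odd length. Nor can the immersion be replaced by a subdivision: the crown graph has $2t$ vertices, whereas a bipartite subdivision of $K_t$ has $\Omega(t^2)$ vertices.
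\end{remark}

It remains to pass from the index to homology. The box complex $\B(G)$ consists of the faces $A^+\cup C^-$ of $\B(V(G),V(G))$ for which each of $A$ and $C$ has a common neighbour. Exchanging signs is a free $\Z_2$-action on it, and $\B(G)\simeq\mathcal N(G)$; see \cite{MZ,CLSW}. The following is a standard consequence of equivariant obstruction theory.

\begin{lemma}\label{lem:obstruction}
Let $Y$ be a finite simplicial complex with a free $\Z_2$-action, and let $n\geq 2$. If $H_d(Y;\F)=0$ for all $d\geq n$ and all fields $\F$, then there is an equivariant map $Y\to S^{n-1}$.
\end{lemma}

\begin{proof}
Let $d\geq n$. For each prime $p$, the group $H^d(Y;\Z)\otimes\F_p$ embeds in $H^d(Y;\F_p)=0$. Since $H^d(Y;\Z)$ is finitely generated, it is zero.

Put $\Lambda=\Z[\Z_2]$, and let $C_*$ be the integral chain complex of $Y$. Then $C^*=\Hom_\Lambda(C_*,\Lambda)\cong\Hom_\Z(C_*,\Z)$ is a bounded complex of finitely generated free $\Lambda$-modules that is exact in all degrees $d\geq n$. By downward induction on $d\geq n$, the module of $d$-cocycles is projective and the coboundary map from $C^{d-1}$ onto it splits. Consequently, for every $\Lambda$-module $L$, the complex $\Hom_\Lambda(C_*,L)\cong C^*\otimes_\Lambda L$ is also exact in all degrees $d\geq n$.

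The sphere $S^{n-1}$ is $(n-2)$-connected, so there is an equivariant map to it from the $(n-1)$-skeleton of $Y$. It is also a connected simple space. By \cite[Section~II.3]{tomDieck}, an equivariant map on the $(d-1)$-skeleton can therefore be extended to the $d$-skeleton, after modifying it on the $(d-1)$-cells, provided that a certain class in
\[
    H^d\bigl(\Hom_\Lambda(C_*,\pi_{d-1}(S^{n-1}))\bigr)
\]
vanishes. We have shown that this group is zero for every $d\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
For $t=1,2,3$, inequality~\eqref{eq:bound} shows that $G$ contains a vertex, an edge or a cycle, respectively. Let $t\geq 4$. There is no equivariant map $\B(G)\to S^{t-3}$. By Lemma~\ref{lem:obstruction} with $n=t-2$, there are a field $\F$ and an integer $d\geq t-2$ such that
\[
    \rH_d(\mathcal N(G);\F)\cong H_d(\B(G);\F)\neq 0 .
\]
By Theorem~\ref{thm:homology}, the graph $G$ contains a strong immersion of $K_{d+2}$, and hence one of $K_t$.
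\end{proof}

\end{document}
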